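# A short proof of the Ongenae–Van Geel conjecture on polynomials annihilating the Witt ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Wannemacker determined, under a non-vanishing hypothesis, the integer polynomials that annihilate all even-dimensional torsion forms over a field. His proof rests on a 2-adic estimate for Stirling numbers. We prove the same theorem from the binomial theorem and the formula for the square of a binary form.

## 1. The theorem and its history

Let $F$ be a field of characteristic not $2$ and let $W$ be its Witt ring. Write $I$ for the ideal of even-dimensional forms, $W_t$ for the ideal of elements of finite additive order, and $I_t=I\cap W_t$. Put
$$A_t=\{f\in\mathbb Z[X]: f(x)=0\text{ for all }x\in I_t\},\qquad A_t'=A_t\cap X\mathbb Z[X].$$

Let $\nu$ be the 2-adic valuation. Given $r\ge1$, define $k\ge 1$ by
$$\nu((2k-2)!)<r\le\nu((2k)!),$$
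and consider the ideal
$$J'=\bigl(\,2^rX,\quad 2^{\,r-\nu((2i)!)}X^{2i}\ \ (1\le i<k),\quad X^{2k}\,\bigr)\subseteq\mathbb Z[X].$$

**Theorem** (De Wannemacker [1, Theorem 3.3]). *If $2^rW_t=0$ and $2^{r-1}I_t^{\,2k-1}\ne0$, then $A_t'=J'$.*

**Previous results.** Witt observed that $W$ is integral over $\mathbb Z$, and Lewis [4] gave explicit annihilating polynomials. For nonreal fields, Ongenae and Van Geel [6] proved the inclusion $J'\subseteq A_t'$. They also conjectured the description of the full annihilator ideal given in Section 3, and proved it for level at most $16$.

De Wannemacker proved the Theorem, for both real and nonreal fields, and deduced the conjecture. His is the simplest complete proof that I know of, although I have not been able to search the literature.

**What is new.** The contribution is a much shorter proof of the full Theorem. It uses no Stirling numbers, no expansion in Pfister forms, and no structure theorem for torsion forms. Section 4 compares the two proofs.

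**Credit for the ingredients.** The Lemma below is a weak form of the existence of divided powers in Witt rings, due to Marshall [5] (see also Totaro [7]). I claim no novelty for it, and prove it directly. Finite differences are a classical tool for studying polynomials that vanish modulo an integer, a subject going back at least to Kempner [2]. The proof of the Theorem uses no result from any of these papers.

## 2. The proof

**Lemma.** *If $x\in I$, then $x^n\in2^{\nu(n!)}W$ for all $n\ge0$.*

*Proof.* The case $n=0$ is trivial. A binary form $x=\langle a,b\rangle$ satisfies $x^2=2\langle1,ab\rangle=2\langle a\rangle x$. For $n\ge1$ this gives $x^n\in2^{n-1}W$, which suffices because $\nu(n!)=\sum_{j\ge1}\lfloor n/2^j\rfloor<n$.

If the assertion holds for $x$ and $y$, then it holds for $x+y$. Indeed, each term $\binom njx^jy^{n-j}$ of $(x+y)^n$ is divisible by $2$ to the power
$$\nu\Bigl(\tbinom nj\Bigr)+\nu(j!)+\nu((n-j)!)=\nu(n!).$$
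By diagonalization, every element of $I$ is a sum of binary forms. ∎

*Proof of the Theorem.* We first rewrite the definition of $J'$ as
$$J'=\bigl(\,cX^n \;:\; c\in\mathbb Z,\ n\ge1,\ 2^r\mid n!\,c\,\bigr).\tag{1}$$
Each original generator has this form. Conversely, a monomial in (1) is a multiple of $2^rX$ if $n=1$, and of $X^{2k}$ if $n\ge2k$. Otherwise $n\in\{2i,2i+1\}$ with $1\le i<k$. Then $\nu(n!)=\nu((2i)!)$, so the monomial is a multiple of $2^{r-\nu((2i)!)}X^{2i}$.

**Step 1: $J'\subseteq A_t'$.** Let $cX^n$ be as in (1) and let $x\in I_t$. By the Lemma, $x^n=2^{\nu(n!)}y$ for some $y\in W$. Since $x^n$ is torsion, so is $y$, and hence $2^ry=0$. As $2^r$ divides $2^{\nu(n!)}c$, we get $cx^n=0$.

**Step 2: $A_t'\subseteq J'$.** Suppose not, and choose $f\in A_t'\setminus J'$ of least degree. Let $cX^n$ be its leading term, so that $n\ge1$. Then $cX^n\notin J'$, since otherwise Step 1 would make $f-cX^n$ a counterexample of smaller degree. By (1) and because $X^{2k}\in J'$, it follows that
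$$2^r\nmid n!\,c\qquad\text{and}\qquad n\le2k-1.\tag{2}$$

For $y\in I_t$ and $g\in W[X]$, put $\Delta_yg=g(X+y)-g(X)$. If $g$ vanishes on $I_t$, so does $\Delta_yg$. By the binomial theorem, for $m\ge1$ the operator $\Delta_y$ sends $aX^m+(\text{lower terms})$ to $m\,a\,y\,X^{m-1}+(\text{lower terms})$. So for any $x_1,\dots,x_n\in I_t$,
$$\Delta_{x_1}\cdots\Delta_{x_n}f=n!\,c\,x_1\cdots x_n.$$
This constant polynomial vanishes on $I_t$, so it is zero.

Thus $n!\,c$ annihilates $I_t^{\,n}$, which contains $I_t^{\,2k-1}$. Since $2^r$ also annihilates $I_t^{\,2k-1}$, so does $\gcd(n!\,c,\,2^r)$. By (2), this gcd divides $2^{r-1}$, contradicting $2^{r-1}I_t^{\,2k-1}\neq0$. ∎

## 3. Constant terms and the conjecture

We now deduce the other forms of the result stated in [1]. Only here do we need two standard facts (see [3], especially Chapters VIII and XI).

- If $F$ is real, then $1\in W$ has infinite additive order.
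- If $F$ is nonreal, then $1\in W$ has additive order $2s(F)$. Here the level $s(F)$ is the least number of squares with sum $-1$. In particular, $W_t=W$ and $I_t=I$.

For $P\in\mathbb Z[X]$, write
$$J(P)=\bigl(\,2^{\,r-\nu((2i)!)}P^{2i}\ \ (0\le i<k),\quad P^{2k}\,\bigr)\subseteq\mathbb Z[X].$$
Thus $J(X)=J'+(2^r)$.

**Corollary.** *Assume the hypotheses of the Theorem.*

1. *If $F$ is real, then $A_t=J'$.*
2. *If $F$ is nonreal, then $A_t=J(X)$. The integer polynomials annihilating all odd-dimensional forms make up the ideal $J(X-1)$, and those annihilating all of $W$ make up the ideal $J(X(X-1))$.*

*Proof.* Evaluating at $0\in I_t$ shows that $f\in A_t$ if and only if $f(0)\cdot1=0$ in $W$ and $f-f(0)\in A_t'=J'$. If $F$ is real, the first condition says $f(0)=0$, which proves part 1.

Let $F$ be nonreal. The hypotheses give $2^r\cdot 1=0$ and $2^{r-1}\cdot 1\ne0$ in $W$. So the first condition says $2^r\mid f(0)$, and $A_t=J(X)$.

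The odd-dimensional classes form the coset $1+I$. A polynomial $f$ vanishes on this coset exactly when $f(X+1)\in J(X)$, that is, when $f\in J(X-1)$.

The annihilator ideal of $W$ is therefore $J(X)\cap J(X-1)$, which visibly contains $J(X(X-1))$. Conversely, let $f$ lie in the intersection. Comparing generators shows that both $(X-1)^{2k}f$ and $X^{2k}f$ lie in $J(X(X-1))$. Since $X$ and $X-1$ generate the unit ideal, so do their $2k$-th powers. Hence $f\in J(X(X-1))$. ∎

A nonreal field with $s(F)=2^{r-1}$ and $s(F)I^{2k-1}\ne0$ satisfies the hypotheses of the Theorem. So part 2 proves the Ongenae–Van Geel conjecture [1, Corollary 3.4].

Part 1 is the real case as stated in the introduction of [1]. Corollary 3.5 of the arXiv version prints $J'+(2^r)$ instead. This is a slip, since no nonzero constant annihilates a form over a real field.

## 4. Comparison with the earlier proof

The proof in [1] first establishes the bound $\nu(S(n,j))\ge d(j)-d(n)$, where $S(n,j)$ is a Stirling number of the second kind and $d$ is the binary digit sum. It then computes the full expansion of $f(\varphi)$ in Pfister forms, using an auxiliary algebra. Both inclusions depend on these preparations. Three observations make them unnecessary.

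1. **Divisibility of powers is preserved by sums.** For $J'\subseteq A_t'$, [1] applies a Taylor shift to the expansion and estimates every coefficient, using the Stirling bound and Kummer's formula. The Lemma only has to examine a single binary form.

2. **Only the leading coefficient matters.** For $A_t'\subseteq J'$, [1] derives a triangular system of $2k-1$ equations and solves it with the Stirling bound. Step 1 lets us discard any leading term that lies in $J'$. We therefore need only the difference of order $\deg f$, in which all lower coefficients disappear.

3. **Generators of the torsion ideal are not needed.** The proof in [1] uses the fact that $I_t$ is generated by torsion one-fold Pfister forms, which is a nontrivial theorem for real fields. In Step 1 the binary summands of $x$ need not be torsion, because $y$ is torsion automatically. In Step 2 the elements $x_i\in I_t$ are arbitrary.

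Consequently, Section 2 proves the Theorem for any commutative ring $W$ with an ideal $I$ whose elements are sums of elements $x$ satisfying $x^2\in2xW$. No other property of quadratic forms was used there.

## References

Bibliographic details are from memory. The account of [6] follows [1], and statement numbers in [1] refer to the arXiv version.

1. S. De Wannemacker, *Annihilating polynomials for quadratic forms and Stirling numbers of the second kind*, arXiv, February 2007; Math. Nachr. 280 (2007).
2. A. J. Kempner, *Polynomials and their residue systems*, Trans. Amer. Math. Soc. 22 (1921).
3. T. Y. Lam, *Introduction to Quadratic Forms over Fields*, Graduate Studies in Mathematics 67, Amer. Math. Soc., 2005.
4. D. W. Lewis, *Witt rings as integral rings*, Invent. Math. 90 (1987).
5. M. Marshall, *Exponentials and logarithms on Witt rings*, Pacific J. Math. 127 (1987).
6. V. Ongenae and J. Van Geel, *Polynomials annihilating the Witt ring*, Math. Nachr. 185 (1997).
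7. B. Totaro, *Divided powers in the Witt ring of symmetric bilinear forms*, Ann. K-Theory 8 (2023).
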